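\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Phase transitions for clique-factors in graphs\\ with low $K_{\ell}$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the minimum degree forcing a $K_r$-factor in an $n$-vertex graph $G$ falls from the Hajnal--Szemer\'edi bound $(1-\frac1r)n$ to the Ramsey--Tur\'an bound of about $(1-\frac{\ell}{r})n$ as the $K_\ell$-independence number $\alpha_\ell(G)$ decreases. It falls in jumps. If $\beta>1$ is not an integer, then under the condition $\alpha_\ell(G)\le n/r^{\beta}$ the threshold is
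\[
\Big(1-\frac{4\lfloor\beta\rfloor+o(1)}{r}\Big)n,
\]
where $o(1)$ tends to zero as $r\to\infty$ and then $\ell\to\infty$. We also prove, for every fixed $\ell\ge2$ and $0<\mu<1$ and all large $r$, that minimum degree $(1-(1-\mu)\frac{\ell}{r})n$ forces a $K_r$-factor once $\alpha_\ell(G)\le n/r^{O_\mu(\ell)}$. The exponent has the right order in $\ell$. The proofs do not use the regularity lemma and apply to all multiples $n$ of $r$ with $n\ge r^4$.
\end{abstract}

\section{Introduction}

A \emph{$K_r$-tiling} of a graph is a family of pairwise disjoint $r$-cliques, and it is a \emph{$K_r$-factor} if it uses every vertex. Hajnal and Szemer\'edi \cite{HS} proved that an $n$-vertex graph $G$ with $r\mid n$ has a $K_r$-factor whenever $\delta(G)\ge(1-\frac1r)n$. This bound cannot be lowered, because an independent set of $\frac nr+1$ vertices rules out a factor. Ramsey--Tur\'an tiling theory asks what happens when such sparse sets are forbidden.

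\subsection{Ramsey--Tur\'an tiling problems}

For $\ell\ge2$, let $\alpha_\ell(G)$ be the largest number of vertices of $G$ that span no $K_\ell$. Under the condition $\alpha_2(G)=o(n)$, Balogh, Molla and Sharifzadeh \cite{BMS} showed that the minimum degree threshold for triangle factors is $(\frac12+o(1))n$, and Knierim and Su \cite{KS} showed that for $K_r$-factors with $r\ge4$ it is $(1-\frac2r+o(1))n$. Nenadov and Pehova \cite{NP} raised the general problem.

\begin{question}[\cite{NP}]\label{q:NP}
Which minimum degree forces a $K_r$-factor in a graph whose $K_\ell$-independence number is small?
\end{question}

Reading ``small'' as $o(n)$ with $r$ fixed, Nenadov and Pehova \cite{NP} answered this for $\ell=r-1$, Chang, Han, Kim, Wang and Yang \cite{CHKWY} for $\ell\ge\frac34r$, and Chen, Han and Yang \cite{CHY} for $\ell=r-2$. Han, Hu, Wang and Yang \cite{HHWY} treated all $r$ and $\ell$ under a stronger bound on $\alpha_\ell$. Hou, Wang and Yin \cite{HWY} recently settled the remaining cases. In their theorem, $\rho_\ell(r-1)$ is the Ramsey--Tur\'an density of $K_{r-1}$ under the condition $\alpha_\ell=o(n)$.

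\begin{theorem}[\cite{HWY}]\label{thm:HWY}
Given $r>\ell\ge2$ and $\mu>0$, there exists $\alpha>0$ such that the following holds for all large $n\in r\N$. Every $n$-vertex graph $G$ with
$\delta(G)\ge\big(\max\big\{1-\frac{\ell}{r},\frac{1}{2-\rho_\ell(r-1)}\big\}+\mu\big)n$ and $\alpha_\ell(G)\le\alpha n$ has a $K_r$-factor.
\end{theorem}

Both terms in the maximum are needed \cite{CHKWY,HHWY}. Since $\rho_\ell(r-1)\le1-\frac{\ell}{r-2}$ for $r\ge\ell+2$ (see \cite{EHSSS}), the maximum equals $1-\frac{\ell+o(1)}{r}$ as $r\to\infty$. So, for a given minimum degree close to $n$, a small $K_\ell$-independence number multiplies the size of the cliques by $\ell$.

\subsection{How small is small?}

The constant $\alpha$ in Theorem \ref{thm:HWY} comes from the regularity lemma. The obstruction to improving the Hajnal--Szemer\'edi theorem, on the other hand, disappears as soon as $\alpha_\ell(G)<n/r$. We study Question \ref{q:NP} in the range between these two scales.

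One might expect the whole factor $\ell$ to be gained once $\alpha_\ell(G)$ is a small multiple of $n/r$. In fact the gain at this scale is only $4$, however large $\ell$ is, and each further power of $1/r$ adds another $4$. The next two statements form our main result.

\begin{theorem}\label{thm:main}
Given $b\in\N$ and $\mu>0$, there exist $\ell\in\N$ and $\alpha>0$ such that the following holds for all large $r$ and all $n\in r\N$ with $n\ge r^4$. If $G$ is an $n$-vertex graph with
\[
\delta(G)\ge\Big(1-\frac{4b-\mu}{r}\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\frac{\alpha n}{r^{b}},
\]
then $G$ has a $K_r$-factor.
\end{theorem}

As $\alpha_\ell(G)\le\alpha_{\ell+1}(G)$, the theorem also holds for every larger $\ell$. The constant $4b$ cannot be improved before the next power of $1/r$ is reached, even if we ask for only one clique.

\begin{prop}\label{prop:con}
Given $b\in\N$ and $\ell\ge2$, there exists $C>0$ such that the following holds for all large $r$. There are arbitrarily large $n\in r\N$ and $K_r$-free $n$-vertex graphs $G$ with
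\[
\delta(G)\ge\Big(1-\frac{4b}{r-2}\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\frac{Cn}{r^{b+1}}.
\]
\end{prop}

Taking $b=\lceil\ell/4\rceil-1$ shows that, for $\ell\ge5$ and $\mu\le\frac1{2r}$, Theorem \ref{thm:HWY} requires $\alpha=O_\ell(r^{-\lceil\ell/4\rceil})$. Our second theorem shows that an exponent linear in $\ell$ suffices to gain almost all of the factor $\ell$. It holds for every $\ell$.

\begin{theorem}\label{thm:poly}
Let $\ell\ge2$, $0<\mu<1$ and $C=201/\mu^2$. The following holds for all large $r$ and all $n\in r\N$ with $n\ge r^4$. If $G$ is an $n$-vertex graph with
\[
\delta(G)\ge\Big(1-\frac{(1-\mu)\ell}{r}\Big)n\qquad\text{and}\qquad\alpha_\ell(G)\le\frac{n}{r^{C\ell}},
\]
then $G$ has a $K_r$-factor.
\end{theorem}

To summarise, for real $\beta>0$ let $1-a_{\ell,\beta}(r)/r$ be the infimum of all $\delta$ such that $\delta(G)\ge\delta n$ and $\alpha_\ell(G)\le n/r^\beta$ force a $K_r$-factor for all large $n\in r\N$. For $\beta<1$ the Hajnal--Szemer\'edi bound is still tight, so $a_{\ell,\beta}(r)=1$.

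\begin{cor}\label{cor:stair}
\begin{enumerate}
\item[\rm(i)] If $\beta>1$ is not an integer, then
\[
\lim_{\ell\to\infty}\liminf_{r\to\infty}a_{\ell,\beta}(r)=\lim_{\ell\to\infty}\limsup_{r\to\infty}a_{\ell,\beta}(r)=4\lfloor\beta\rfloor .
\]
\item[\rm(ii)] There is an absolute constant $c>0$ such that for all $\ell\ge2$ and $\beta\ge1$, as $r\to\infty$,
\[
c\min\{\ell,\beta\}\le a_{\ell,\beta}(r)\le\min\{\ell,4\lfloor\beta\rfloor\}+o(1).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds follow from Proposition \ref{prop:con} with $b=\lfloor\beta\rfloor$ and from the necessity of the term $1-\ell/r$ in Theorem \ref{thm:HWY}. The lower bound in (i) is Theorem \ref{thm:main}. For (ii), put $\ell'=\min\{\ell,\lfloor\beta/804\rfloor\}$. If $\ell'\ge2$, apply Theorem \ref{thm:poly} with $\ell'$ and $\mu=\frac12$. Otherwise apply the Hajnal--Szemer\'edi theorem.
\end{proof}

These phase transitions occur while $\alpha_\ell(G)$ is linear in $n$. They differ in this respect from those studied by Balogh, Hu and Simonovits \cite{BHS}, where the clique is fixed and the independence number is a sublinear function of $n$. We do not determine the leading constant for all pairs $(\ell,\beta)$. In particular, it remains open when $\ell$ and $\beta$ are comparable.

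\subsection{Proof strategy}

We pass to the complement $H$ of $G$ and look for a partition into independent $r$-sets. The core of Theorem \ref{thm:main} is that the Caro--Wei bound \cite{Caro,Wei} for $H$ can be multiplied by $4b$. As in Shearer's argument \cite{Shearer}, adding a set $J$ to an independent set and deleting its neighbours has a cost proportional to the number of edges inside $N(J)$. Every neighbourhood $N(v)$ contains $b$ vertices whose own neighbourhoods cover so much of $N(v)$ that the rest spans at most $\frac1{4b}\cdot\frac{d(v)^2}{2}$ edges. By averaging, $\Omega(n/r^b)$ vertices $v$ can use the same $b$ vertices. Among them we find a large independent set $J$, and the covered part is paid for once, rather than $|J|$ times.

We carry this out with vertex weights that maximise a potential containing an entropy term. Weighted versions of Shearer's argument appear in work of Martinsson and Steiner \cite{MS}. The device of maximising a potential over auxiliary weights is used for clique-free graphs in \cite{OAI,DDMNS}. For Theorem \ref{thm:poly} we use instead the familiar exchange of a few vertices for $\ell$ vertices with the same neighbours in the current set. A penalty term keeps these neighbourhoods small.

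Both arguments work for concave objectives and not only for linear ones. This lets us prescribe the size of the independent set, and duality then gives a random independent $r$-set that contains every vertex with almost its fair probability. From such random sets we build an almost perfect tiling, and an absorbing set in the spirit of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\subsection{Basic notation and organization}

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $N(J)$ and $N[J]$ for their unions over $v\in J$. We let $\omega_\ell(H)$ be the largest size of a vertex set of $H$ containing no independent $\ell$-set. Thus $\omega_\ell(H)=\alpha_\ell(G)$ if $H$ is the complement of $G$. For a vector $x$ and a set $S$, let $x(S)=\sum_{v\in S}x_v$, and let $\one_S$ be the indicator vector of $S$. In a hierarchy such as $\alpha\ll\gamma$, the constants are chosen from right to left, each sufficiently small in terms of those already chosen.

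Section \ref{sec:con} contains the construction. In Section \ref{sec:tools} we state five lemmas and deduce both theorems. We find large independent sets in Section \ref{sec:rich}, almost perfect tilings in Section \ref{sec:almost}, and absorbing sets in Section \ref{sec:abs}.

\section{Proof of Proposition \ref{prop:con}}\label{sec:con}

We blow up a tensor power of a complete graph and add sparse copies of $K_\ell$ along sunflowers. The sunflowers are found by the argument of Erd\H os and Rado \cite{ER}, and the copies are chosen by the random construction of hypergraphs of large girth due to Erd\H os and Hajnal \cite{EH}.

\begin{proof}[Proof of Proposition \ref{prop:con}]
Let $N=\lfloor\frac{r-1}{2}\rfloor\ge2b\ell$, let $M$ be a large multiple of $r$, and let $n=N^{2b}M$. Take $n$ vertices and give each \emph{label} in $[N]^{2b}$ to exactly $M$ of them. Let $G_0$ join two vertices if their labels differ in every coordinate. Then
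\[
\delta(G_0)=\Big(1-\frac1N\Big)^{2b}n\ge\Big(1-\frac{4b}{r-2}\Big)n .
\]
Call an $\ell$-set of vertices a \emph{sunflower} if its labels all agree on a set of at most $b$ coordinates, called the \emph{kernel}, and are pairwise different in each other coordinate.

Put $C_0=(2b\ell)^{b+1}$. We claim that every set $X$ of at least $(C_0+2)n/N^{b+1}$ vertices contains at least $cn^\ell$ sunflowers, where $c>0$ does not depend on $M$. Let $\mathcal A$ be the set of labels that occur at least $M/N^{b+1}$ times in $X$. The other labels account for at most $n/N^{b+1}$ vertices of $X$, so $|\mathcal A|>C_0N^{b-1}$. Choose a largest set $K$ of coordinates such that some $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\ge(2b\ell)^{-|K|}|\mathcal A|$ is constant on $K$. Then $|\mathcal A|\le(2b\ell)^{|K|}N^{2b-|K|}$, which forces $|K|\le b$. By maximality, in each coordinate outside $K$, each value is taken by fewer than $|\mathcal A'|/(2b\ell)$ members of $\mathcal A'$. We can therefore greedily choose $\ell$ members of $\mathcal A'$ that are pairwise different in every coordinate outside $K$. They give at least $(M/N^{b+1})^\ell$ sunflowers in $X$, as claimed.

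Form an $\ell$-uniform hypergraph by selecting each sunflower independently with probability $n^{1-\ell}\log n$. With probability at least $1-2^ne^{-cn\log n}$, every set $X$ as above contains an edge. For $2\le j\le r$, the expected number of Berge cycles of length $j$ is at most $(\log n)^j$. So we may fix an outcome in which every such $X$ contains an edge, and some set $Y$ of at most $(\log n)^{r+1}$ vertices meets all Berge cycles of length at most $r$. Delete the edges meeting $Y$, and obtain $G$ from $G_0$ by placing a clique on each remaining edge. For large $M$ we have $\alpha_\ell(G)\le(C_0+3)n/N^{b+1}\le Cn/r^{b+1}$.

Suppose that $G$ has a clique $Q$ with $2N+1\le r$ vertices. The incidence graph between $Q$ and the remaining hyperedges is a forest. Root each component meeting $Q$ at a vertex of $Q$, and list $Q$ in order of non-decreasing depth. Suppose that the label of $v\in Q$ agrees with that of an earlier vertex $u$ in some coordinate. Then $uv\notin E(G_0)$, so $u$ and $v$ lie in a common hyperedge. This hyperedge must be the parent of $v$, and the coordinate lies in its kernel. Hence every vertex of $Q$ uses at least $b$ pairs (coordinate, value) that no earlier vertex uses. This gives $b(2N+1)\le2bN$, a contradiction.
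\end{proof}

\section{Main tools}\label{sec:tools}

The following definition says that a graph behaves as though it had an independent set taking a fraction $a/D$ of every part of it, where $D$ bounds the degrees.

\begin{defn}
A \emph{$\tau$-objective} on a finite set $U$ is a concave, continuously differentiable function $\Phi:\R^U\to\R$ whose partial derivatives lie in $[0,1]$ and which satisfies
\begin{equation}\label{eq:smooth}
\Phi(P+h)\ge\Phi(P)+\langle\nabla\Phi(P),h\rangle-\tau\|h\|_1^2\qquad\text{for all }P,h\in\R^U .
\end{equation}
An $n$-vertex graph $H$ is \emph{$(a,\gamma,\tau,r)$-rich} if the following holds. For every $U\subseteq V(H)$, every real $D\ge\max\{\Delta(H[U]),\gamma n/r\}$ and every $\tau$-objective $\Phi$ on $U$, there is an independent set $I\subseteq U$ with
\[
\Phi(\one_I)\ge\Phi\Big(\frac aD\one_U\Big)-\frac{\gamma|U|}{D}.
\]
\end{defn}

The bound on the $K_\ell$-independence number is used only in the next two lemmas, which we prove in Section \ref{sec:rich}.

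\begin{lemma}\label{lem:A}
Given $b\in\N$ and $\gamma>0$, there exist $\ell\ge2$ and $\alpha,\tau>0$ such that, for all $n,r\ge1$, every $n$-vertex graph $H$ with $\omega_\ell(H)\le\alpha n/r^b$ is $(4b,\gamma,\tau,r)$-rich.
\end{lemma}

\begin{lemma}\label{lem:B}
Given $\ell\ge2$, $0<\delta\le\frac1{10}$, an integer $b\ge2\ell/\delta^2$ and $\gamma>0$, there exist $\alpha,\tau>0$ such that, for all $n,r\ge1$, every $n$-vertex graph $H$ with $\omega_\ell(H)\le\alpha n/r^b$ is $((1-5\delta)\ell,\gamma,\tau,r)$-rich.
\end{lemma}

Richness yields well-distributed independent sets of a prescribed size.

\begin{defn}
An $n$-vertex graph $H$ is \emph{$(a,\delta,r)$-fair} if the following holds. For every $U\subseteq V(H)$ with $|U|\ge\delta n$ and every integer $t$ with $r\le t\le2r$ and $\Delta(H[U])\le(1-\delta)a|U|/t$, there is a random independent $t$-set $I\subseteq U$ with $\Pr(v\in I)\ge(1-\delta)t/|U|$ for all $v\in U$.
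\end{defn}

This property becomes stronger as $\delta$ decreases. We prove the next two lemmas in Section \ref{sec:almost}, and the third in Section \ref{sec:abs}.

\begin{lemma}\label{lem:fair}
Given $a\ge1$ and $0<\delta\le\frac12$, there exists $\gamma>0$ such that the following holds for every $\tau>0$, all large $r$ and all $n\ge r^4$. Every $(a,\gamma,\tau,r)$-rich graph on $n$ vertices is $(a,\delta,r)$-fair.
\end{lemma}

\begin{lemma}\label{lem:almost}
Given $a\ge1$ and $0<\mu,\xi<1$, there exists $\delta>0$ such that the following holds for all large $r$ and all $n\ge r^4$. Let $H$ be an $(a,\delta,r)$-fair graph on $n$ vertices. Let $U_0\subseteq V(H)$ satisfy $\Delta(H[U_0])\le(a-\mu)|U_0|/r$, and let $q\ge0$ be an integer with $|U_0|-qr\ge\xi n$. Then $U_0$ can be partitioned into $q$ independent $r$-sets and a set $Z$ with $\Delta(H[Z])\le a|Z|/r$.
\end{lemma}

\begin{lemma}\label{lem:abs}
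Given $a\ge1$ and $0<\mu<1$, there exist $\xi,\delta>0$ such that the following holds for all large $r$ and all $n\ge r^4$. Let $H$ be an $(a,\delta,r)$-fair graph on $n$ vertices with $\Delta(H)\le(a-\mu)n/r$. Then there are a set $A\subseteq V(H)$ and an integer $n'\ge\xi n$ such that
\begin{itemize}
\item $|A|+n'$ is divisible by $r$ and is at most $\frac{\mu n}{10a}$;
\item for every $Z\subseteq V(H)\setminus A$ with $|Z|=n'$ and $\Delta(H[Z])\le a|Z|/r$, the set $A\cup Z$ can be partitioned into independent $r$-sets.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:poly}]
We may assume that $\mu<1$. Put $a=4b$ for Theorem \ref{thm:main} and $a=(1-\frac\mu2)\ell$ for Theorem \ref{thm:poly}. In both cases $a\ge1$, and the complement $H$ of $G$ satisfies $\Delta(H)\le(a-\mu)n/r$. Choose
\[
\gamma\ll\delta\ll\xi\ll\mu,\tfrac1a .
\]
For Theorem \ref{thm:main}, take $\ell,\alpha,\tau$ from Lemma \ref{lem:A}. For Theorem \ref{thm:poly}, take $\alpha,\tau$ from Lemma \ref{lem:B}, applied with $\mu/10$ in place of $\delta$ and with $b=\lceil200\ell/\mu^2\rceil$. Here $C\ell\ge b+1$, so $r^{-C\ell}\le\alpha r^{-b}$ for large $r$. In both cases $H$ is $(a,\gamma,\tau,r)$-rich, and hence $(a,\delta,r)$-fair by Lemma \ref{lem:fair}.

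Take $A$ and $n'$ from Lemma \ref{lem:abs} and let $U_0=V(H)\setminus A$. As $|U_0|\ge(1-\frac{\mu}{10a})n$, we have $\Delta(H)\le(a-\frac\mu2)|U_0|/r$. Apply Lemma \ref{lem:almost} with $\mu/2$ and $q=(n-|A|-n')/r$. It covers $U_0$ by disjoint independent $r$-sets, apart from a set $Z$ with $|Z|=n'$ and $\Delta(H[Z])\le a|Z|/r$. The set $A\cup Z$ also splits into independent $r$-sets. Together these sets form a $K_r$-factor of $G$.
\end{proof}

\section{Large independent sets}\label{sec:rich}

\subsection{Technical tools}

The next lemma is the source of the constant $4b$. It finds an independent set whose neighbourhood spans few edges, in a weighted sense.

\begin{lemma}\label{lem:tuple}
Given $b\in\N$, $\Lambda\ge1$ and $\lambda>0$, there exist $\ell\ge2$ and $0<\eps<1$ with the following property. Consider a graph on a non-empty vertex set $S$, with numbers $0<x_v\le\eps$ and $0\le s_v\le\Lambda$ such that $d_v:=x(N(v))\le\Lambda$ for all $v\in S$. Suppose that every $Y\subseteq S$ with $x(Y)\ge\eps/x(S)^{b-1}$ contains an independent $\ell$-set. For $W\subseteq S$ put
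\[
Q(W)=\sum_{v\in W}s_vx_v\,x(N(v)\cap W).
\]
Then there is an independent set $J$ with $1\le|J|\le\ell$ and
\[
Q(N[J])\le\frac1{4b}\sum_{v\in J}s_vd_v^2+\lambda|J| .
\]
\end{lemma}

\begin{proof}
Choose $\eps,\frac1\ell\ll\xi\ll\lambda,\frac1\Lambda,\frac1b$. Implicit constants below depend only on $b$ and $\Lambda$. We call $x(W)$ the \emph{weight} of $W$, and we write $e(W)=\sum_{v\in W}x_v\,x(N(v)\cap W)$. If $x(S)<\xi$, then $Q(S)\le\Lambda\xi^2$ and any single vertex will do. So assume that $x(S)\ge\xi$.

\medskip\noindent\emph{Step 1: a level of $s$ with little weight above it.}
Let $m_j$ be the weight of $\{v:s_v\ge j\xi\}$, and let $j\ge0$ be the least integer with $m_{j+1}\le\xi m_j$. Then $j\le\Lambda/\xi$ and $m_j\ge\xi^{\Lambda/\xi}x(S)$. Put $t=j\xi$ and $S^+=\{v:s_v\ge t+\xi\}$. Since $\sum_vx_v\,x(N(v)\cap S^+)\le\Lambda x(S^+)\le\Lambda\xi m_j$, the set
\[
S_1=\{v:\ s_v\ge t,\ x(N(v)\cap S^+)\le2\Lambda\xi\}
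\]
has weight at least $m_j/2$.

\medskip\noindent\emph{Step 2: removing $b$ neighbourhoods.}
Say that $(u_1,\dots,u_b)\in S^b$ \emph{suits} $v$ if
\begin{equation}\label{eq:suit}
e\Big(N(v)\setminus\bigcup_{i=1}^bN(u_i)\Big)\le\frac{d_v^2}{4b}+\Lambda\xi .
\end{equation}
We claim that the sum of $x_{u_1}\cdots x_{u_b}$ over the tuples suiting any given $v$ is at least $\xi^b$. Start with $T_0=N(v)$. For $i=1,\dots,b$, let $D_i$ be the largest real number for which the set $\{u\in S:x(N(u)\cap T_{i-1})\ge D_i\}$ has weight at least $\xi$. Choose any $u_i$ in this set, and put $T_i=T_{i-1}\setminus N(u_i)$. Then $D_1\ge\dots\ge D_b\ge0$, so $x(T_b)\le d_v-bD_b$. The vertices $u$ with $x(N(u)\cap T_b)>D_b$ have total weight less than $\xi$. Therefore
\[
e(T_b)\le D_b(d_v-bD_b)+\Lambda\xi\le\frac{d_v^2}{4b}+\Lambda\xi .
\]
The available choices have weight at least $\xi$ at each of the $b$ steps, which proves the claim.

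By averaging, a single tuple $(u_1,\dots,u_b)$ suits all vertices of a set $Y\subseteq S_1$ with
\[
x(Y)\ge\frac{\xi^bx(S_1)}{x(S)^b}\ge\frac{\eps}{x(S)^{b-1}}.
\]
Let $X\subseteq Y$ be an independent $\ell$-set. Put $R_0=\bigcup_iN(u_i)$, and $L_v=N(v)\setminus R_0$ for $v\in X$.

\medskip\noindent\emph{Step 3: edges between different sets $L_v$.}
For $z\in S$ let $f(z)=\frac1\ell\sum_{v\in X}x(N(z)\cap L_v)$, so that $\sum_zx_zf(z)\le\Lambda^2$. By the pigeonhole principle there is $\theta=\xi^{3i}$, with $0\le i<\lceil1/\xi\rceil$, such that $B=\{z:\xi^3\theta<f(z)\le\theta\}$ satisfies
\[
\frac1\ell\sum_{v\in X}x(L_v\cap B)\le\Lambda\xi .
\]
Let $k=\lceil1/(\xi\theta)\rceil\le\ell$ and $R=R_0\cup\{z:f(z)>\theta\}$. Then $x(R)\le b\Lambda+\Lambda^2/\theta=O(\xi k)$. Put $L_v'=L_v\setminus(R\cup B)$, so that $f\le\xi^3\theta$ on $L'_v$.

Let $J$ be a uniformly random $k$-subset of $X$, and let $W=N[J]$ and $W'=\bigcup_{v\in J}L_v'$. The set $W\setminus W'$ lies in $J\cup R\cup\bigcup_{v\in J}(L_v\cap B)$, so its expected weight is $O(\xi k)$. Moreover,
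\[
e(W')\le\sum_{v\in J}e(L_v)+\sum_{\substack{v,v'\in J\\ v\ne v'}}\ \sum_{z\in L'_v}x_z\,x(N(z)\cap L_{v'}).
\]
For $z\in L_v'$, the average of $x(N(z)\cap L_{v'})$ over $v'\in X\setminus\{v\}$ is at most $2f(z)\le2\xi^3\theta$. So the double sum has expectation at most $2k^2\Lambda\xi^3\theta=O(\xi k)$. Finally, $e(W)\le e(W')+2\Lambda x(W\setminus W')$. By \eqref{eq:suit}, some choice of $J$ therefore satisfies
\[
e(W)\le\frac1{4b}\sum_{v\in J}d_v^2+O(\xi k).
\]
As $J\subseteq S_1$, we have $x(W\cap S^+)\le k(2\Lambda\xi+\eps)=O(\xi k)$, and $t\le s_v$ for all $v\in J$. Hence
\[
Q(W)\le(t+\xi)e(W)+\Lambda^2x(W\cap S^+)\le\frac1{4b}\sum_{v\in J}s_vd_v^2+O(\xi k),
\]
and the last term is at most $\lambda k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:A}}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Choose $\lambda\ll\eta\ll\gamma,\frac1b$ and put
\[
a=4b-\eta,\qquad\Lambda=4b/\eta^2,\qquad K=e^{4b/(\eta\lambda)}.
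\]
Take $\ell$ and $\eps$ from Lemma \ref{lem:tuple}, and then choose $\alpha,\tau\ll\eps,\frac1\ell,\frac1K$. Let $U,D,\Phi$ be as in the definition of richness. All neighbourhoods are taken in $H[U]$. Since $1\le\omega_\ell(H)\le\alpha n/r^b$, we have $D\ge\gamma n/r\ge\gamma/\alpha$.

A \emph{state} is a pair $(I,x)$, where $I\subseteq U$ is independent and $x\in\R_{\ge0}^U$ vanishes on $N[I]$. For a state define
\[
\rho_v=\eta+x(N(v)),\qquad P_v=\one_I(v)+\frac{ax_v}{\rho_v},\qquad F(I,x)=\Phi(P)-\sum_{v\in U}\psi(x_v),
\]
where $\psi(y)=\eta y+\lambda y\log(1+Dy)$. We shall use that
\begin{equation}\label{eq:psi}
\psi'(y)\ge\eta+\lambda\log(1+Dy)\qquad\text{and}\qquad y\psi'(y)-\psi(y)\le\lambda y .
\end{equation}
Since $\Phi(P)\le\Phi(0)+|U|+ax(U)/\eta$ and $\psi$ grows faster than linearly, some state $(I,x)$ maximises $F$. In the state $(\emptyset,\frac1D\one_U)$ we have $\rho_v\le1+\eta$ for all $v$. The partial derivatives of $\Phi$ lie in $[0,1]$, so comparison with this state gives
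\[
F(I,x)\ge\Phi\Big(\frac{a}{(1+\eta)D}\one_U\Big)-\frac{(\eta+\lambda)|U|}{D}\ge\Phi\Big(\frac{4b}{D}\one_U\Big)-\frac{\gamma|U|}{D}.
\]
It therefore suffices to show that $x=0$, for then $F(I,x)=\Phi(\one_I)$.

Suppose that $S=\{v:x_v>0\}$ is non-empty. Let $w=\nabla\Phi(P)$ and $s_v=w_v/\rho_v^2\le\Lambda$. For $v\in S$ the derivative of $F$ with respect to $x_v$ vanishes, that is,
\begin{equation}\label{eq:kkt}
\frac{aw_v}{\rho_v}-a\sum_{u\in N(v)}s_ux_u=\psi'(x_v).
\end{equation}
In particular $aw_v/\rho_v\ge\eta+\lambda\log(1+Dx_v)$. As $w_v\le1$ and $\rho_v\ge\eta$, every $v\in S$ satisfies
\[
\rho_v\le\Lambda,\qquad w_v\ge\frac{\eta^2}{4b},\qquad x_v\le\frac KD\le\eps .
\]
Thus $x(S)\le Kn/D\le Kr/\gamma$, and every $Y\subseteq S$ with $x(Y)\ge\eps/x(S)^{b-1}$ has
\[
|Y|\ge\frac DK\cdot\eps\Big(\frac{\gamma}{Kr}\Big)^{b-1}\ge\eps\Big(\frac\gamma K\Big)^b\frac{n}{r^b}>\omega_\ell(H).
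\]
So Lemma \ref{lem:tuple} applies to $H[S]$. Since $s_v\,x(N(v))^2\le w_v$, it gives an independent set $J\subseteq S$ with $1\le|J|\le\ell$ such that $W=N[J]\cap S$ satisfies
\begin{equation}\label{eq:QW}
Q(W)\le\frac{w(J)}{4b}+\lambda|J| .
\end{equation}
Note also that $x(W)\le2\Lambda|J|$.

Obtain $x'$ from $x$ by setting the coordinates in $W$ to zero. Then $(I\cup J,x')$ is a state. Let $P'$ be its vector, and define $h\in\R^U$ by
\[
h_v=\begin{cases}\one_J(v)-ax_v/\rho_v&\text{if }v\in W,\\ ax_v\,x(N(v)\cap W)/\rho_v^2&\text{if }v\notin W.\end{cases}
\]
Convexity of $y\mapsto1/y$ gives $P'\ge P+h$ in every coordinate. Also
\[
\|h\|_1\le|J|+\frac{a\,x(W)}{\eta}+\frac{a\Lambda\,x(W)}{\eta^2}\le5\Lambda^3\ell .
\]
Exchanging the order of summation and using \eqref{eq:kkt}, we get
\begin{align*}
\langle w,h\rangle&=w(J)-\sum_{v\in W}x_v\Big(\frac{aw_v}{\rho_v}-a\sum_{u\in N(v)}s_ux_u\Big)-aQ(W)\\
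&=w(J)-\sum_{v\in W}x_v\psi'(x_v)-aQ(W).
\end{align*}
Since $\Phi$ is non-decreasing, \eqref{eq:smooth}, \eqref{eq:psi} and \eqref{eq:QW} now yield
\begin{align*}
F(I\cup J,x')-F(I,x)&\ge w(J)-aQ(W)-\lambda x(W)-\tau\|h\|_1^2\\
&\ge\Big(\frac{\eta}{4b}\cdot\frac{\eta^2}{4b}-4b\lambda-2\Lambda\lambda\Big)|J|-25\tau\Lambda^6\ell^2>0 .
\end{align*}
This contradicts the choice of $(I,x)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Put $a=(1-5\delta)\ell$ and $\kappa=\delta^2/\ell$, and choose $\alpha,\tau\ll\lambda\ll\gamma,\frac1b$. Let $U,D,\Phi$ be as in the definition of richness, and write $P^*=\frac aD\one_U$. As before, neighbourhoods are taken in $H[U]$, and $D\ge\gamma/\alpha$.

Suppose first that $|U|\le D/\ell$, so that $\|P^*\|_1\le1$. Let $I=\{v\}$ with probability $a/D$ for each $v\in U$, and $I=\emptyset$ otherwise. Then $\E\one_I=P^*$ and $\E\|\one_I-P^*\|_1^2\le5\|P^*\|_1$. By \eqref{eq:smooth}, $\E\Phi(\one_I)\ge\Phi(P^*)-5\tau\ell|U|/D$, which suffices. So assume that $|U|>D/\ell$.

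Let $\varphi(y)=y^2$ for $0\le y\le b$ and $\varphi(y)=2by-b^2$ for $y\ge b$. For an independent set $I\subseteq U$ and $z\in U$ define
\[
X_z=|N(z)\cap I|,\qquad Y_z=\min\{X_z,b\},\qquad P_z=\one_I(z)-\frac\kappa D\varphi(X_z).
\]
Choose $I$ to maximise $\Phi(P)-\lambda|I|$, and let $w=\nabla\Phi(P)$. As $\Phi(\one_I)\ge\Phi(P)$, we may assume that $\Phi(P)<\Phi(P^*)$. Comparison with the empty set then gives
\begin{equation}\label{eq:sizeI}
\lambda|I|\le\Phi(P^*)-\Phi(0)\le\ell|U|/D .
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
D\langle w,P\rangle\ge a\,w(U)-4\lambda\ell|U| .
\end{equation}
This is enough, since concavity then gives $\Phi(P^*)\le\Phi(P)+\langle w,P^*-P\rangle\le\Phi(\one_I)+4\lambda\ell|U|/D$. In proving \eqref{eq:goal} we may assume that $D\langle w,P\rangle\le\ell\,w(U)$.

Consider an independent set $(I\setminus T)\cup J$, where $T\subseteq I$, $J\subseteq U\setminus I$, $|T|\le b$ and $|J|\le\ell$. Let $h$ be the resulting change in $P$. As $\varphi$ is $2b$-Lipschitz, $\|h\|_1\le(\ell+b)(1+2\kappa b)$, so $\tau\|h\|_1^2\le\lambda$. By \eqref{eq:smooth} and the choice of $I$,
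\begin{equation}\label{eq:exch}
\langle w,h\rangle\le\lambda(|J|-|T|+1).
\end{equation}

\noindent\emph{Removing one vertex.}
With $J=\emptyset$ and $T=\{u\}$, inequality \eqref{eq:exch} reads
\begin{equation}\label{eq:remove}
w_u\ge\frac\kappa D\sum_{z\in N(u)}w_z\big(\varphi(X_z)-\varphi(X_z-1)\big).
\end{equation}
For $X_z\ge1$ we have $X_z(\varphi(X_z)-\varphi(X_z-1))-\varphi(X_z)\ge Y_z^2-Y_z$. So summing \eqref{eq:remove} over $u\in I$ gives $\kappa\sum_zw_z(Y_z^2-Y_z)\le D\langle w,P\rangle\le\ell\,w(U)$. Since $y^2\le2(y^2-y)+1$, it follows that $\sum_zw_zY_z^2\le(2\ell/\delta)^2w(U)$. By the Cauchy--Schwarz inequality and $b\ge2\ell/\delta^2$,
\begin{equation}\label{eq:moments}
\sum_zw_zY_z\le\frac{2\ell}{\delta}w(U)\qquad\text{and}\qquad w(\{z:X_z>b\})\le\delta^2w(U).
\end{equation}

\noindent\emph{Inserting $\ell$ vertices.}
For $u\in I$ and $v\in U$ define
\[
f_u=w_u-\frac\kappa D\sum_{z\in N(u)}w_z\frac{\varphi(X_z)}{X_z},\qquad g_v=w_v-\frac\kappa D\sum_{z\in N(v)}w_z(2Y_z+\ell).
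\]
Then $f(I)=\langle w,P\rangle$, and $f_u\ge0$ by \eqref{eq:remove} and the convexity of $\varphi$. Convexity also shows that, if $z$ has $i$ neighbours in $T$ and $j\le\ell$ neighbours in $J$, then
\[
\varphi(X_z-i+j)-\varphi(X_z)\le(2Y_z+\ell)j-i\,\frac{\varphi(X_z)}{X_z},
\]
where the last term is zero if $X_z=0$. Hence $\langle w,h\rangle\ge g(J)-f(T)$, and \eqref{eq:exch} gives $g(J)\le f(T)+2\lambda\ell$.

Call $v\in U\setminus I$ \emph{exceptional} if $X_v\le b$ and $\ell g_v>f(N(v)\cap I)+2\lambda\ell$. By the last paragraph, for each $T$ the exceptional vertices with $N(v)\cap I=T$ contain no independent $\ell$-set. By \eqref{eq:sizeI} and $\frac1\ell<\frac{|U|}D\le\frac nD\le\frac r\gamma$, the number of exceptional vertices is at most
\[
(|I|+1)^b\,\omega_\ell(H)\le\Big(\frac{2\ell|U|}{\lambda D}\Big)^b\frac{\alpha n}{r^b}\le\Big(\frac{2\ell}{\lambda\gamma}\Big)^b\alpha|U|\le\lambda|U| .
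\]
Also $|I|\le\lambda|U|$, by \eqref{eq:sizeI} and $D\ge\gamma/\alpha$. We now sum $\ell g_v$ over $v\in U$. For the exceptional vertices, the vertices of $I$ and the vertices with $X_v>b$, we use $g_v\le w_v\le1$. As $f\ge0$ and all degrees are at most $D$, we obtain from \eqref{eq:moments} that
\[
\ell\,g(U)\le Df(I)+4\lambda\ell|U|+\ell\delta^2w(U).
\]
On the other hand, $g(U)\ge w(U)-\kappa\sum_zw_z(2Y_z+\ell)\ge(1-4\delta-\delta^2)w(U)$, again by \eqref{eq:moments}. These two inequalities imply \eqref{eq:goal}.
\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

\begin{proof}[Proof of Lemma \ref{lem:fair}]
Choose integers $L,M$ and a constant $\gamma$ with $\gamma\ll\frac1L\ll\frac1M\ll\delta,\frac1a$, and let $\frac1r\ll\gamma,\tau$. Given $U$ and $t$, put
\[
p=\frac t{|U|}\qquad\text{and}\qquad D=\frac{(1-\delta)a}{p}.
\]
Then $D\ge\Delta(H[U])$ and $D\ge\frac{\delta n}{4r}\ge\frac{\gamma n}r\ge1$. So richness applies, with this $D$, to every subset of $U$. By the minimax theorem it suffices to find, for every $w\in\R^U_{\ge0}$ with $w(U)=|U|$, an independent $t$-set of weight at least $(1-\delta)t$.

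For $j\ge0$, let \emph{level} $j$ consist of the vertices with $M^j\le w_v<M^{j+1}$. Choose $s\in\{0,\dots,M-1\}$ such that the levels congruent to $s$ modulo $M$ have total weight at most $|U|/M$. Call a vertex outside these levels \emph{light} if $w_v<M^s$, and \emph{heavy} otherwise. Heavy vertices have weight at least $M^{s+1}$, and they fall into \emph{blocks} of $M-1$ consecutive levels. Weights in one block differ by a factor of less than $M^M$, and weights in different blocks differ by a factor of at least $M$. Let $w_{\rm light}$ and $w_{\rm heavy}$ be the total weights of the light and of the heavy vertices.

\medskip\noindent\emph{Heavy vertices.}
Go through the blocks from the heaviest to the lightest. Let $B$ be the set of vertices in the current block with no neighbour among the vertices chosen so far. If $B\ne\emptyset$, apply richness to $B$ with the linear objective $\sum_{v\in B}w_vP_v/\max_{v\in B}w_v$. This gives an independent subset of $B$ of weight at least $(a-\gamma M^M)w(B)/D\ge p\,w(B)$, which we choose. Let $I^*$ be the union of the chosen sets. A chosen vertex $v$ excludes weight at most $Dw_v/M$ from later blocks, so $w(I^*)\ge p\,(w_{\rm heavy}-Dw(I^*)/M)$. As $pD\le a$, it follows that $w(I^*)\ge(1-\frac aM)p\,w_{\rm heavy}$.

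Let $I_0$ be a minimal subset of $I^*$ satisfying the same inequality. The right-hand side is at most $t$, so
\[
|I_0|\le\frac{t}{M^{s+1}}+1\le\frac{2t}{M^{s+1}}\qquad\text{and}\qquad|N[I_0]\cap U|\le2D|I_0|\le\frac{4a|U|}{M^{s+1}}.
\]

\noindent\emph{Light vertices.}
Let $U'=U\setminus N[I_0]$. Let $w'$ agree with $w$ on light vertices and vanish elsewhere. Then $w'(U')\ge w_{\rm light}-4a|U|/M$. List $U'$ in order of non-increasing $w'$, and cut off consecutive sets $T_1,\dots,T_L$ of size $\lfloor|U'|/L\rfloor$, starting from the beginning of the list. The number $q=a|T_1|/D$ satisfies $(1+\frac\delta2)\frac tL\le q\le\frac{2t}L$. Define $\phi:\R\to\R$ by $\phi(0)=0$ and $\phi'(y)=\min\{\max\{y/q,0\},1\}$. The function
\[
\Phi(P)=-\sum_{i=1}^L\phi\big(q-P(T_i)\big)
\]
is a $\tau$-objective on $U'$, because $\phi'$ is $\frac1q$-Lipschitz and $\frac1{2q}\le\tau$. It vanishes at $\frac aD\one_{U'}$. So richness gives an independent set $I\subseteq U'$ with $\phi(q-|I\cap T_i|)\le\gamma|U|/D\le2\gamma t$ for every $i$. Since $\phi(y)=y^2/(2q)$ on $[0,q]$, we get
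\[
|I\cap T_i|\ge q-\sqrt{4q\gamma t}\ge t/L .
\]
Let $I_1$ consist of $\lceil t/L\rceil$ vertices from each $I\cap T_i$. The set $T_{i+1}$ has $w'$-weight at most $|T_1|\min_{T_i}w'$. For $i=L$, the same bound holds for the fewer than $L$ vertices after $T_L$. Hence
\[
w(I_1)\ge\frac tL\sum_{i=1}^L\min_{T_i}w'\ge p\,\big(w'(U')-w'(T_1)\big)\ge p\Big(w_{\rm light}-\frac{4a|U|}M-\frac{M^M|U|}{L}\Big).
\]

The set $I_0\cup I_1$ is independent and has weight at least $\big(1-\frac{1+5a}M-\frac{M^M}L\big)t\ge(1-\frac\delta2)t$. Its size lies between $t$ and $t+L+2t/M\le(1+\frac\delta2)t$. Its $t$ heaviest vertices therefore have weight at least $(1-\delta)t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:almost}]
Let $\delta=\mu\xi/(4a)$. Starting from $U=U_0$, we remove independent $r$-sets one at a time. For $v\in U_0$ let $Y_v=|N(v)\cap U|/|U|$, so initially $Y_v\le(a-\mu)/r$. We stop after $q$ steps, or earlier if some $Y_v$ exceeds $(a-\frac\mu2)/r$. Until then, fairness applies to $U$ with $t=r$, and we remove the random set that it provides.

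Consider one step, and note that $|U|-r\ge\xi n$. The new value $Y_v'$ satisfies $|Y'_v-Y_v|\le r/(\xi n)$. Conditional on the past,
\[
\E Y'_v\le Y_v\cdot\frac{|U|-(1-\delta)r}{|U|-r}=Y_v\Big(1+\frac{\delta r}{|U|-r}\Big)\le Y_v+\frac{a\delta}{\xi n}.
\]
Over at most $n/r$ steps, these expected increases add up to at most $\mu/(4r)$. By Azuma's inequality, the probability that $Y_v$ exceeds $(a-\frac\mu2)/r$ when we stop is at most
\[
\exp\Big(-\frac{(\mu/4r)^2}{2(n/r)(2r/\xi n)^2}\Big)=\exp\Big(-\frac{\mu^2\xi^2n}{128r^3}\Big)<\frac1n,
\]
since $n/r^3\ge n^{1/4}$. So with positive probability we complete all $q$ steps, and the remaining set $Z$ satisfies $\Delta(H[Z])\le a|Z|/r$.
\end{proof}

\section{Absorbing}\label{sec:abs}

The absorbing set consists of independent sets $A_i$ with slightly fewer than $r$ vertices, and independent $r$-sets $B_j$. A leftover vertex will take the place of a vertex of some $B_j$, and that vertex will move to some $A_i$.

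\begin{proof}[Proof of Lemma \ref{lem:abs}]
Define
\[
\theta=\frac{\mu}{10a},\quad\zeta=\frac14\Big(\frac\theta2\Big)^{4a},\quad C=\Big\lceil\frac{24a}\zeta\Big\rceil,\quad c=\frac{\zeta}{12}\Big(\frac\theta4\Big)^C,\quad\nu=\frac\zeta4,\quad\sigma=\frac{c\nu}{20a},
\]
and let $\xi=\sigma\nu$ and $\delta=\theta\zeta/48$. Put $m=\lceil\nu n/r\rceil$, $s=\lceil\sigma r\rceil$ and $t=\lceil(1+2\theta)r\rceil$. We choose disjoint independent sets $A_1,\dots,A_m$ of size $r-s$ and $B_1,\dots,B_m$ of size $r$, in this order. We shall take $A$ to be their union and $n'=ms$. Then $n'\ge\xi n$ and $|A|+n'=2mr\le\zeta n\le\theta n$, as required.

At every stage, the set $U$ of unused vertices has at least $(1-\zeta)n$ elements. Therefore
\begin{equation}\label{eq:deg}
\Delta(H)\le(1-10\theta)\frac{an}{r}\le\frac{(1-\delta)a|U|}{t},
\end{equation}
and fairness applies to $U$ and $t$.

\medskip\noindent\emph{The sets $A_i$.}
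Take any independent $t$-set $I\subseteq U$. The average of $|N[z]\cap I|$ over $z\in V(H)$ is at most $t(\Delta(H)+1)/n\le2a$. So at least $n/2$ vertices $z$ have $|N[z]\cap I|\le4a$. For each of them, a uniformly random $(r-s)$-subset of $I$ misses $N[z]$ with probability at least $(\theta/2)^{4a}$. Hence we can choose $A_i\subseteq I$ so that
\[
F_i=\{z\in V(H):N[z]\cap A_i=\emptyset\}\qquad\text{has size at least }2\zeta n.
\]

\noindent\emph{The sets $B_j$.}
Let $I\subseteq U$ be the random independent $t$-set given by fairness. By discarding each vertex with a suitable probability, we obtain $I'\subseteq I$ with $\Pr(v\in I')=(1-\delta)t/|U|$ for all $v\in U$. If $|I'|\ge(1+\theta)r$, let $B_j$ be a uniformly random $r$-subset of $I'$. Otherwise let $B_j$ be any $r$-subset of $I$. Since $\E|I\setminus I'|=\delta t$, the second case has probability at most $2\delta/\theta=\zeta/24$.

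For $z\in V(H)$ and $i\in[m]$, let $R_j(z,i)=|B_j\cap F_i|$ if $z$ has no neighbour in $B_j$, and $R_j(z,i)=0$ otherwise. We claim that, conditional on all earlier choices,
\begin{equation}\label{eq:cand}
\E R_j(z,i)\ge cr .
\end{equation}
The set $F'=(F_i\cap U)\setminus N[z]$ has at least $\zeta n/2$ vertices, so $\E|I'\cap F'|\ge\zeta r/3$. By \eqref{eq:deg} we have $\E|N(z)\cap I'|\le a$. So, with probability at least $1-\zeta/12$, both $|N(z)\cap I'|\le C$ and $|I'|\ge(1+\theta)r$ hold. As $|I'|\le2r$, this event contributes at least $\zeta r/6$ to $\E|I'\cap F'|$. On this event, $B_j$ misses $N(z)$ with probability at least $(\theta/4)^C$. Given that it does, it contains each vertex of $I'\cap F'$ with probability at least $\frac12$. This proves \eqref{eq:cand}.

Since $0\le R_j(z,i)\le r$, Azuma's inequality shows that $\sum_jR_j(z,i)<cmr/2$ with probability at most $e^{-c^2m/8}$. As $m\ge\nu n^{3/4}$, a union bound lets us fix $B_1,\dots,B_m$ with
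\begin{equation}\label{eq:many}
\sum_{j=1}^mR_j(z,i)\ge\frac{cmr}{2}\qquad\text{for all }z\in V(H)\text{ and }i\in[m].
\end{equation}

\noindent\emph{Absorption.}
Let $Z\subseteq V(H)\setminus A$ satisfy $|Z|=ms$ and $\Delta(H[Z])\le ams/r$. We insert the vertices $z\in Z$ one by one. Choose $i$ such that $A_i$ has so far received fewer than $s$ new vertices. By \eqref{eq:many}, at least $cmr/2$ vertices $v\in F_i$ originally lay in a set $B_j$ containing no neighbour of $z$. Among these, we exclude
\begin{itemize}
\item the vertices that have already been moved, of which there are at most $ms$;
\item the neighbours of vertices already moved to $A_i$, of which there are at most $s\Delta(H)\le ams/\nu$;
\item the vertices of those $B_j$ that have already received a neighbour of $z$, of which there are at most $r\Delta(H[Z])\le ams$.
\end{itemize}
In total we exclude at most $3ams/\nu\le6a\sigma mr/\nu<cmr/2$ vertices, so some $v\in B_j$ remains. Move $v$ to $A_i$ and put $z$ into $B_j$. Both sets stay independent, and $B_j$ keeps its size. After $ms$ steps, every $A_i$ has exactly $r$ vertices, and we have partitioned $A\cup Z$ into independent $r$-sets.
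\end{proof}

\end{document}
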